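# On the glass transition of the slowly cooled East model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the East model in any dimension $d$ under cooling at a small constant rate $\nu$. We prove that its relaxation time crosses over from super-Arrhenius to Arrhenius behavior, and we determine it at every temperature up to a factor $e^{O(1/T)}$. To leading order, the Arrhenius branch is tangent to the equilibrium parabola. The factor-of-two drop in slope previously predicted from this model therefore does not occur. We also determine, up to constant factors, the frozen density of excitations, their creation rate, and the shape of their correlation hole along the facilitation direction. In one dimension we prove that the frozen excitations become an ideal gas on the scale of their mean spacing as $\nu\to0$. Exponentially distributed distances between excitations, which had been taken to conflict with the East model, are thus a consequence of it.

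## I. Introduction

A liquid turns into a glass when it is cooled faster than it can relax. A minimal description of this process is the East model [1], in which sparse excitations allow neighboring sites to change state. To produce motion at a distance $2^m$ from an excitation, about $m$ further excitations must be present at once [2]. As a result, the equilibrium relaxation time obeys a parabolic law,

$$\ln\tau\simeq J^2\beta^2,\qquad J^2=\frac{1}{2d\ln2},\tag{1}$$

where $\beta=1/T$ and the excitation energy is one. Equation 1 is a theorem for $d=1$ [3,4] and for $d\ge2$ [5].

Hudson and Mandadapu [6], building on references [7,8], used this model to predict the outcome of cooling at rate $\nu$. They locate the glass transition $\beta_g$ by the condition $|d\tau/dT|=1/\nu$ and assume that the barrier at $\beta_g$ is retained at lower temperatures. Up to terms of order $\beta$, this gives

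$$\ln\tau\simeq J^2\beta_g\beta\qquad(\beta>\beta_g),\tag{2}$$

so the slope of $\ln\tau$ halves at the transition. They also expected frozen excitations to be anticorrelated on the scale of their mean spacing, as in simulations of the one-dimensional model [9].

Their atomistic simulations supported equation 2 for the Kob–Andersen mixture and showed a crossover in the rate of short-time displacements. However, the distances between displacing particles kept their ideal-gas statistics in the glass. They left this apparent conflict unresolved.

To our knowledge, these expectations have not been derived from the dynamics. The closest rigorous results concern a fixed temperature: crossing times of finite regions [5,10], aging after a quench on bounded length scales [11], convergence to equilibrium [12,13], and front propagation [14].

In this paper we treat the cooling problem itself. Our main result, Theorem 1, implies that equation 2 must be replaced by

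$$\ln\tau\simeq J^2\left(2\beta_g\beta-\beta_g^2\right)\qquad(\beta>\beta_g).\tag{3}$$

Theorem 2 gives the frozen density and the crossover in the rate of short-time motion. Theorem 3 gives the pair correlation of the glass. Theorem 4 shows that the one-dimensional glass is asymptotically an ideal gas of excitations.

Our estimates adapt the bisection method of references [4,10] and the bottleneck construction of references [5,10]. Conditioning on the boundary history follows references [12,14]. We need these tools at a changing temperature and with errors of order $\beta$, so we prove the required versions in full.

## II. Models and Methods

### A. Model

Each site $x\in\mathbb Z^d$ is either excited ($n_x=1$) or empty ($n_x=0$). Let $\chi_x=1$ if at least one of the sites $x-e_1,\dots,x-e_d$ is excited, and $\chi_x=0$ otherwise.

Each site has an independent rate-one Poisson clock, and each ring carries an independent mark, uniform on $[0,1]$. A ring at time $t$ with $\chi_x=1$ is called an *update*. It sets $n_x=1$ if the mark is below $c(\beta(t))$ and $n_x=0$ otherwise, where $c(\beta)=1/(1+e^\beta)$. The equilibrium measure $\pi$ has independent spins with density $c$.

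We start from equilibrium at a fixed temperature $T_i=1/\beta_i$ and set $T(t)=T_i-\nu t$. We stop cooling at a chosen $\beta\ge\beta_i$ and then hold the temperature fixed. For static quantities $\beta=\infty$ is allowed. Angle brackets denote averages at the end of cooling, and $\rho=\langle n_0\rangle$.

We write $x\le y$ for the coordinatewise order, and $x<y$ if also $x\ne y$. The norm $|\cdot|$ is Euclidean, and $\mathbf 1=(1,\dots,1)$. Positive constants $C,\gamma$, and those implied by $O(\cdot)$, are independent of $\beta$ and $\nu$. The notation $A\asymp B$ means $C^{-1}\le A/B\le C$. The rate $\nu$ is always sufficiently small, and $o(1)$ refers to $\nu\to0$.

Set $\kappa=d\ln2$, $a=(d+1)/2$ and $\Lambda=\ln(1/\nu)$. Define $\beta_g>1$ by

$$\Psi(\beta_g)=\Lambda,\qquad \Psi(\beta)=\frac{\beta^2}{2\kappa}+\frac a\kappa\,\beta\ln\beta.\tag{4}$$

Applying the criterion of reference [6] to $\tau=e^{\Psi}$ gives the same value up to $o(1)$. We also put $\beta_*=\min(\beta,\beta_g)$, $\ell_g=e^{\beta_g/d}$, and

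$$\Phi=\Psi(\beta_*)+\frac{\beta_*}{\kappa}(\beta-\beta_*).$$

Two functions will bound the logarithm of the time to cross a distance $2^m$:

$$F(m,\beta)=m\beta-\frac{\kappa m^2}{2}+am\ln m,\qquad G(m,\beta)=\sum_{k=1}^m(\beta-\kappa k+a\ln m)_+ .$$

The function $G$ increases in both arguments. Comparing the sum with an integral gives $G\le(\beta+a\ln m)^2/2\kappa$. Since $\beta\ln m\le\beta\ln\beta+m$,

$$G(m,\beta)\le\Psi(\beta)+Cm.\tag{5}$$

Direct summation and substitution give, for fixed $K>0$ and $m\geq1$,

$$G(m,\beta)\le F(m,\beta)+K(1+K/\kappa)\quad\text{if }\kappa m\le\beta+K,\tag{6}$$

$$F(m,\beta)=\Phi+O(\beta)\quad\text{if }\kappa m=\beta_*+O(1).\tag{7}$$

### B. Non-equilibrium averages

Let $b_x(t)$ be the inverse temperature at the last update of $x$ up to time $t$, with $b_x(t)=\beta_i$ if there has been none. We omit $t$ when it is the end of cooling.

Let $\mathcal G_x$ be generated by the clock at $x$, together with the initial spins, clocks and marks of all sites $y$ for which $y\ge x$ fails. It determines the histories of those sites and the update times of $x$. The marks and initial spin at $x$ are independent of it, so

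$$\Pr\big(n_x(t)=1\mid\mathcal G_x\big)=c(b_x(t)).\tag{8}$$

Applying equation 8 to the sites of a finite set $S$ in reverse lexicographic order gives

$$\Pr\big(n_x(t)=1\text{ and }b_x(t)\ge b\text{ for all }x\in S\big)\le c(b)^{|S|}.\tag{9}$$

The same argument works conditionally on the histories of sites that $S$ cannot influence. It also works if we restart at time $s$ from a configuration in which $S$ is empty. In that case, the probability that all of $S$ is excited at a given later time is at most $c(\beta(s))^{|S|}$.

We will also follow the law of a finite region. For $x<y$, let $V$ be the box $[x,y]$ with $x$ and $y$ removed. Sites below $y$ and outside $V$ are not influenced by $V$, so we may condition on their histories. The spins in $V$ then form a Markov chain.

Discard each trajectory at the first update of $y$ after time $s$, and let $\mu_t$ be the remaining sub-probability law on $V$. Put $h=\mu_t/\pi$, with $\pi$ taken at the current temperature, and define

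$$Q_t(f)=\sum_{z\in V}\pi(\chi_z\operatorname{Var}_zf)+\pi(\chi_yf^2).$$

Here $\operatorname{Var}_z$ is the equilibrium variance over the spin at $z$. Let $N$ be the number of excitations in $V$. Reversibility and $\partial_\beta\ln\pi=-(N-c|V|)$ give

$$\frac{d}{dt}\mu_t(f)=-Q_t(h,f),\qquad \frac d{dt}\pi(h^2)=-2Q_t(h)+\dot\beta\,\pi\big((N-c|V|)h^2\big).\tag{10}$$

### C. A lower bound on crossing times

**Lemma 1.** *Let $m\ge1$ and $B=x-\{0,\dots,2^m-1\}^d$. Suppose that $B\setminus\{x\}$ is empty at time $s$, and put $b=\beta(s)$. Given the configuration at time $s$, the probability that $x$ is updated within a further time $t$ is at most $t\exp[-F(m,b)+C(m+b)]$.*

*Proof.* Set $R(y)=\infty$ outside $B$. For $y\in B$, define recursively

$$\xi(y)=\min\{|y-y'|:\ y'<y,\ R(y')\ge|y-y'|\},$$

with $R(y)=n_y\xi(y)$ for $y\ne x$ and $R(x)=\xi(x)$. At time $s$ we have $\xi(x)=2^m$, whereas $\xi(x)=1$ whenever $\chi_x=1$. So before $x$ is updated, a flip at some $z\in B\setminus\{x\}$ must take $\xi(x)$ from at least $2^m$ to below $2^m$.

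*The flip requires many excitations.* Compare the configurations just before and after it. If $R(y)$ differs between them and $y\ne z$, then $y$ is excited or equals $x$, and $\xi(y)$ differs.

Let $y'$ realize the smaller value of $\xi(y)$. Then $R(y')\ge|y-y'|$ in one configuration and $R(y')<|y-y'|$ in the other. Descending in this way from $x$, we obtain a chain $z=v_0<\dots<v_k=x$ whose interior sites are excited. Each $|v_{j+1}-v_j|$ is at most the larger of the two values of $\xi(v_j)$.

Now grow a pair $(u,v)$, starting with $v=z$ and an excited neighbor $u=z-e_i$. The site $u$ will always lie below $z$, so $R(u)$ is the same in both configurations. There are two moves.

- If $R(u)<|v-u|$, replace $u$ by a site realizing $\xi(u)$. This site is excited or lies outside $B$.
- If $R(u)\ge|v-u|$, then $\xi(v)\le|v-u|$ in both configurations. Replace $v$ by the next site of the chain, or stop if $v=x$.

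Each move adds to $w=v-u$ a vector $\zeta\ge0$ with $|\zeta|\le|w|$. Initially $|w|=1$, and on stopping $|w|\ge2^m$. Hence there are at least $m$ moves.

The first $m$ moves produce distinct sites other than $z$. At most one lies outside $B$, because $u$ never moves again after leaving $B$. At most one equals $x$. So at least $m-2$ are excited sites of $B\setminus\{x\}$. By Section II B, a specified sequence has this property at a given time with probability at most $e^{-(m-2)b}$.

*Counting the sequences.* We claim that for $|w|\ge1$ and $p\ge0$,

$$\sum_{|\zeta|\le|w|}(|w+\zeta|+2)^p\le C\,2^p(p+1)^{-a}(|w|+2)^{p+d}.\tag{11}$$

Only $p=0$, which is immediate, and $p\ge1$ will be needed.

Put $\ell=|w|$ and $\sigma_\zeta=2\ell-|w+\zeta|$. If $\sigma_\zeta\le\sigma$, then $|w+\zeta|^2\ge4\ell^2-4\ell\sigma$. This forces $|w-\zeta|^2\le4\ell\sigma$ and $\ell-2\sigma\le\zeta\cdot w/\ell\le\ell$. The resulting cylinder contains at most $C\ell^{a-1}(\sigma+2)^a$ lattice points.

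With $\alpha=p/(2\ell+4)$, each summand in equation 11 is at most $(2\ell+4)^pe^{-\alpha(\sigma_\zeta+2)}$. Integrating the point count gives $\sum_\zeta e^{-\alpha(\sigma_\zeta+2)}\le C\ell^{a-1}\alpha^{-a}$. Since $2a-1=d$, equation 11 follows.

Apply equation 11 successively with $p=0,d,\dots,(m-1)d$, summing over the last move first. Including the choices of $z$, of $i$, and of the endpoint moved at each step, the number of sequences is at most

$$C^m\,2^{dm(m-1)/2}(m!)^{-a}.$$

Each clock rings at rate one. The expected number of such flips in time $t$ is therefore at most $t\,e^{-(m-2)b}$ times this count, which proves the lemma. ∎

### D. An upper bound on crossing times

Call a vector $v$ *diagonal at scale $m$* if $|v-\ell\mathbf 1|\le\ell/10$ for some real $\ell\in(1,2^m]$. The next two lemmas concern a time window $[s,t]$ with $\beta(t)\le\beta$ and

$$t-s\ge\exp[G(m,\beta)+C(m+\beta)],\tag{12}$$

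where $C$ is sufficiently large.

**Lemma 2.** *Suppose that equation 12 holds and $y-x$ is diagonal at scale $m$. The probability that $x$ stays excited throughout the window while $y$ is never updated is at most $\exp(-2^{dm})$.*

*Proof.* We first prove an equilibrium inequality. Since $G$ increases with $m$, we may assume for this purpose that $2^{m-1}<\ell\le2^m$.

For a function $f$ of the spins in $W=[x,y]$, let $D(f)=\sum_{z\in W\setminus\{x\}}\pi(\chi_z\operatorname{Var}_zf)$, where only neighbors in $W$ count towards $\chi_z$. For sets $A<B$, meaning that the inequality holds for every pair of their sites, let

$$\mathcal E(A,B)=\pi(I_A\operatorname{Var}_Bf).$$

Here $I_A$ indicates that $A$ contains an excitation. This quantity is subadditive in $A$ by a union bound, and in $B$ by the Efron–Stein inequality.

If $A<M<B$ and $p_M=\pi(I_M)$, then

$$\mathcal E(A,B)\le\frac3{p_M}\big[\mathcal E(A,M)+\mathcal E(M,B)\big].\tag{13}$$

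To see this, fix the spins outside $M\cup B$ and work in $L^2(\pi)$. Let $\phi=f-\pi_Bf$ and $\bar\phi=\pi_M\phi$, where $\pi_B,\pi_M$ average over the indicated spins. Then $\|\phi-\bar\phi\|^2\le\pi(\operatorname{Var}_Mf)$ and

$$p_M\|\bar\phi\|^2=\|I_M\bar\phi\|^2\le2\|I_M\phi\|^2+2\|\phi-\bar\phi\|^2.$$

Use $\|\phi\|^2=\|\bar\phi\|^2+\|\phi-\bar\phi\|^2$, multiply by $I_A$, and average to obtain equation 13.

*Admissible pairs.* We iterate equation 13 with flattened sets $M$. For $1\le k\le m$, put

$$\ell_k=2^{k-m}\ell,\qquad H_k=\min(m,k^2),\qquad \|\zeta\|_{u,k}=H_k^{1/2}|\zeta|+H_k|u\cdot\zeta|.$$

Let $\epsilon=1/100$ and $\eta_k=\epsilon+5\epsilon\sum_{j=k+1}^mH_j^{-1}$, so that $\eta_k\le16\epsilon$.

Call $(A,B)$ *$k$-admissible* if there are centers $q,q'\in\mathbb R^d$ with two properties:

- the vector $u=(q'-q)/\ell_k-\mathbf 1$ satisfies $|u|^2\le\eta_k$;
- $A$ and $B$ lie within $\|\cdot\|_{u,k}$-distance $\epsilon\ell_k$ of $q$ and $q'$, respectively.

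Every vector from $A$ to $B$ then has all its coordinates between $\ell_k/2$ and $3\ell_k/2$, so $A<B$. Let $\Theta_k$ be the best constant in $\mathcal E(A,B)\le\Theta_kD(f)$ over $k$-admissible pairs of subsets of $W$. The pair $(\{x\},\{y\})$ is $m$-admissible.

*The recursion.* Take a $k$-admissible pair and measure distances with $\|\cdot\|_{u,k}$. In any norm, a ball is covered by $9^d$ balls of one quarter its radius with centers inside it. Use such covers to split $A$ into pieces $A_i$ with centers $q_i$, and $B$ into pieces $B_j$. Let $M$ be the set of sites within distance $\epsilon\ell_k/4$ of $(q+q')/2$.

For the pair $(A_i,M)$ at level $k-1$, the new vector is $u'=u+2(q-q_i)/\ell_k$. It satisfies $\|u'-u\|_{u,k}\le2\epsilon$, and consequently

$$|u'|^2\le|u|^2+5\epsilon/H_k\le\eta_{k-1},\qquad \|\zeta\|_{u',k-1}\le2\|\zeta\|_{u,k}.$$

Thus $(A_i,M)$ is $(k-1)$-admissible, and likewise $(M,B_j)$. In particular $M$ lies between $A$ and $B$, hence in $W$.

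The unit ball of $\|\cdot\|_{u,k}$ has volume at least $H_k^{-a}/C$. For $k$ above a constant $k_0$, every point of $\mathbb R^d$ is within distance $\sqrt d\,H_k\le\epsilon\ell_k/8$ of a lattice site. Hence $|M|\ge2^{dk}m^{-a}/C$. Since $p_M\ge\frac12\min(1,c|M|)$, equation 13 and subadditivity give

$$\Theta_k\le C\max\big(1,e^\beta2^{-dk}m^a\big)\,\Theta_{k-1}\qquad(k>k_0).$$

For $k\le k_0$, the sizes and separation of the sets are bounded. Split the sets into single sites and apply equation 13 along oriented lattice paths. This gives $\Theta_k\le(C/c)^C$. Altogether,

$$\pi(n_x\operatorname{Var}_yf)\le e^{G(m,\beta)+C(m+\beta)}D(f).$$

*The time-dependent problem.* Apply this inequality to $n_yf$, with $f$ a function on $V$. Whenever $x$ is excited, it yields

$$Q(f)\ge\lambda\,\pi(f^2),\qquad \lambda=e^{-G(m,\beta)-C'(m+\beta)}.$$

This holds for every boundary configuration and every temperature in the window. Initially $\pi(h^2)\le c(\beta(s))^{-|V|}$, so equation 10 gives

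$$\pi(h^2)\le\exp\big[|V|(\beta+1)-2\lambda(t-s)\big]$$

at time $t$. The survival probability is $\pi(h)\le\pi(h^2)^{1/2}$. Since $|V|\le2^{d(m+1)}$, equation 12 completes the proof. ∎

An excitation need not survive long enough for Lemma 2 to apply to it. We avoid this difficulty by showing that sites which are never updated must include surviving excitations.

**Lemma 3.** *Suppose that equation 12 holds, and let $b\ge\beta_i$. Call $x$ quiet if $b_x(s)\le b$ and $x$ is not updated in the window. Then $\Pr(0\text{ is quiet})\le Ce^{b/d}2^{-m}$.*

*Proof.* Put $\sigma=\lceil e^{b/d}\rceil$ and $k=\lfloor2^m/(10d\sigma)\rfloor$. If $k=0$, the bound is trivial. Otherwise consider the cubes

$$10d\sigma j\mathbf 1+\{0,\dots,\sigma-1\}^d,\qquad 0\le j<k,$$

and list their sites lexicographically. Every vector from one cube to a later cube is diagonal at scale $m$.

Call a quiet excited site a *seed*. The event that $x$ is quiet and no earlier site is a seed belongs to $\mathcal G_x$. On this event, equation 8 makes $x$ a seed with probability at least $c(b)$. The expected number of quiet sites up to and including the first seed is therefore at most $1/c(b)\le2\sigma^d$. If there is no seed, this count includes all quiet sites.

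At most $\sigma^d$ further quiet sites lie in the cube of the first seed. By Lemma 2, the expected number in later cubes is at most $(k\sigma^d)^2\exp(-2^{dm})$. Dividing by $k\sigma^d$ and using translation invariance,

$$\Pr(0\text{ is quiet})\le3/k+2^{dm}\exp(-2^{dm})\le Ce^{b/d}2^{-m}.\qquad∎$$

### E. Locating the glass transition

**Lemma 4.** *There is a constant $K_0$ such that, for all $b\le b^\circ:=\min(\beta-1/\beta_g,\ \beta_g-K_0)$,*

$$\Pr(b_0<b)\le e^{-\gamma\beta_g(\beta_g-b)}.\tag{14}$$

*Moreover $\rho\le(1+o(1))\,c(b^\circ)\le Ce^{-\beta_*}$. Finally, for each $\varepsilon>0$ there is $K(\varepsilon)$ such that*

$$\Pr\big(b_0>\beta_g+K(\varepsilon)\big)\le\varepsilon.\tag{15}$$

*Proof.* We may assume $b\ge\beta_i$. Put $j=\beta_g-b$. Cooling from $b$ to $b'=b+1/\beta_g$ takes a time at least $e^\Lambda/\beta_g^3$, while

$$\Psi(b')\le\Lambda-(j-1)\beta_g/2\kappa.$$

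By equation 5, this window satisfies equation 12 with $m=\lfloor\gamma_1j\beta_g\rfloor$, provided $\gamma_1$ is small and $K_0$ is large. If $b_0<b$, the origin is quiet in this window. Lemma 3 gives equation 14, after increasing $K_0$ if necessary.

By equation 8, $\rho=\langle c(b_0)\rangle$. Equation 14 gives

$$\big\langle c(b_0);\ b_0<b^\circ\big\rangle\le\sum_{j\ge0}e^{-b^\circ+j+1}e^{-\gamma\beta_g(K_0+j)}=o(e^{-b^\circ}),\tag{16}$$

which proves the density bound.

For equation 15, we may assume $\beta>b:=\beta_g+K$. Take $m=\lfloor(\beta_g-K')/\kappa\rfloor$. When cooling reaches $b$, the box of side $2^m$ below the origin is empty with probability at least $1-Ce^{-K'}$. Choose $K'$ to make this at least $1-\varepsilon/2$.

The rest of the ramp lasts at most $T_ie^\Lambda$, and $F(m,b)=\Lambda+mK+O(\beta_g)$, with an error independent of $K$. For large enough $K$, Lemma 1 makes the probability of a further update $o(1)$. ∎

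## III. Results and Discussion

We now consider the lattice counterparts of the three properties measured in reference [6]:

1. the relaxation time;
2. the rate of short-time motion;
3. the spatial distribution of excitations.

### A. Relaxation time

Let $P(t)$ be the probability that a given site is not updated during a time $t$ after cooling stops. In equilibrium, $P(t)$ equals the normalized spin autocorrelation function, because an update erases the previous spin. We define $\tau$ by $P(\tau)=1/e$.

**Theorem 1.** *In every dimension, uniformly for $\beta_i\le\beta<\infty$,*

$$\ln\tau=\begin{cases}\Psi(\beta)+O(\beta),&\beta\le\beta_g,\\[4pt]\ln(1/\nu)+\dfrac{\beta_g}{d\ln2}\,(\beta-\beta_g)+O(\beta),&\beta\ge\beta_g.\end{cases}\tag{17}$$

*Proof.* We must show that $\ln\tau=\Phi+O(\beta)$.

For the lower bound, take $m=\lfloor(\beta_*-K')/\kappa\rfloor$. By Lemma 4, a large constant $K'$ makes the box of side $2^m$ empty with probability at least $3/4$. If $m\ge1$, Lemma 1 and equation 7 give

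$$P(t)\ge\tfrac34-t\,e^{-\Phi+C\beta},$$

so $\ln\tau\ge\Phi-O(\beta)$. If $m<1$, then $\Phi=O(\beta)$, and the bound $P(t)\ge e^{-t}$ suffices.

For the upper bound, put $b=\min(\beta,\beta_g+K(1/8))$ and $m=\lceil(b+K'')/\kappa\rceil$. Choose the constant $K''$ so that the bound in Lemma 3 is at most $1/8$. By equations 6 and 7, a holding time $t=e^{\Phi+C\beta}$ satisfies equation 12 for large $C$. Hence

$$P(t)\le\Pr(b_0>b)+\Pr(0\text{ is quiet})\le\tfrac14<1/e.\qquad∎$$

The same proof works with any fixed threshold in place of $1/e$. For fixed $X=\beta/\beta_g$, the theorem gives

$$\lim_{\nu\to0}\frac{\ln\tau}{\ln(1/\nu)}=\begin{cases}X^2,&X\le1,\\2X-1,&X\ge1.\end{cases}$$

The slope of this limit is continuous. Equation 2 would give $X$ on the second branch, and so underestimates the activation energy of the glass by a factor of two.

The form of $F$ explains the discrepancy. The term $m\beta$ is energetic. The term $-\kappa m^2/2$ is an entropy of pathways, identified for finite regions in references [5,10]. In equilibrium $m\simeq\beta/\kappa$, and the entropy cancels half of the energy term. Equation 2 treats this cancellation as a reduction of the energy barrier. Once $m$ freezes, however, the entropy is a constant, and the activation energy is the full $m\simeq\beta_g/\kappa$.

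A smaller drop in slope remains. The Arrhenius slope lies below $\Psi'(\beta_g)$ by $(a/\kappa)\ln\beta_g+O(1)$, which is a vanishing fraction of either slope. The error term in equation 17 does not resolve local slopes, so the theorem neither establishes nor excludes a narrow peak near $\beta_g$.

### B. Rate of short-time displacements

As the analog of the displacement rate, we take the rate per site at which excitations are created,

$$\mathcal R=c(\beta)\,\langle\chi_0(1-n_0)\rangle.$$

**Theorem 2.** *Uniformly in $\beta$,*

$$\rho\asymp e^{-\beta_*},\qquad\mathcal R\asymp e^{-\beta-\beta_*}.$$

*For $\beta\le\beta_g-K_0$, we have $\rho=(1+o(1))\,c(\beta)$. At zero temperature,*

$$\rho\asymp\big[\ln(1/\nu)\big]^{(d+1)/4}\exp\Big[-\sqrt{2d\ln2\,\ln(1/\nu)}\Big].\tag{18}$$

*Proof.* The upper bounds on $\rho$ are in Lemma 4. Since $b_0\le\beta$, we have $\rho\ge c(\beta)$. Equation 15 also gives $\rho\ge\frac12c(\beta_g+K(1/2))$.

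Equation 8 shows that $n_0=0$ with conditional probability at least $1/2$. Hence $c\rho/2\le\mathcal R\le dc\rho$.

Finally, completing the square in equation 4 gives $\beta_g+a\ln\beta_g=\sqrt{2\kappa\Lambda}+o(1)$, which yields equation 18. ∎

Up to a bounded error, $\ln(1/\mathcal R)$ therefore has slope two in the liquid and slope one in the glass. The second slope is independent of the cooling rate, which enters only through the offset $\beta_g$. The atomistic data of reference [6] show the same pattern of a reduced slope and a rate-dependent offset.

### C. Spatial distribution of excitations

Let $g(v)=\langle n_0n_v\rangle/\rho^2$ be the pair correlation function. For $1<r\le\ell_g$, define

$$\Delta(r)=\frac{\frac d2\ln^2(\ell_g/r)+a\ln\beta_g\,\ln(\ell_g/r)}{\ln r}.$$

**Theorem 3.** *Let $\beta_g\le\beta\le\infty$.*

*(a) For all $v\ne0$, $g(v)\le C$.*

*(b) If $v$ has coordinates of both signs, or if $|v|\ge\ell_g$, then $g(v)\asymp1$.*

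*(c) Fix $\theta\in(0,1)$. If $v$ is diagonal at some scale and $\ell_g^\theta\le|v|\le\ell_g$, then*

$$g(v)\asymp\exp\big[-\min\{\Delta(|v|),\ \beta-\beta_g\}\big],\tag{19}$$

*with constants that may depend on $\theta$.*

*Proof.* Choose $K_1\ge K_0$ with $\gamma K_1\ge2$. Equations 9 and 14 give

$$\langle n_0n_v\rangle\le c(\beta_g-K_1)^2+2e^{-2\beta_g},$$

which proves (a).

If $v$ has coordinates of both signs, then $n_0$ is determined by $\mathcal G_v$ and $b_v$ by $\mathcal G_0$. Applying equation 8 twice gives $\langle n_0n_v\rangle=\langle c(b_0)c(b_v)\rangle$. By equation 15, this is at least $\frac12c(\beta_g+K(1/4))^2$. This proves the first case of (b).

By symmetry, it remains to treat $v>0$, where $\langle n_0n_v\rangle=\langle n_0c(b_v)\rangle$. Put $r=\min(|v|,\ell_g)$ and $\beta_r=\beta_g+\Delta(r)$, so that $\beta_r=O(\beta_g)$. Substitution shows that for $m=\log_2r+O(1)$ and fixed $K$,

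$$F(m,\beta_r\pm K)=\Lambda\pm mK+O(\beta_g).\tag{20}$$

For small $\nu$, the error constant is independent of $K$. Note also that $m\asymp\beta_g$.

*Lower bound.* If $\beta\le\beta_r+K$, use $\langle n_0c(b_v)\rangle\ge\rho\,c(\beta)$.

Otherwise consider the time when cooling reaches $\beta_r+K$. Take boxes of side $2^m$ below $0$ and $v$, with $m=\lfloor\log_2(\varepsilon r)\rfloor$. For a small constant $\varepsilon$, the box below $v$ avoids the origin. By (a) and a union bound, with probability at least $e^{-\beta_g}/C$ the origin is the only excited site in the two boxes.

For large $K$, Lemma 1 and equation 20 show that, with conditional probability $1-o(1)$, neither $0$ nor $v$ is updated again during cooling. Hence $\langle n_0c(b_v)\rangle\ge e^{-\beta_g-\beta_r}/C$. This gives the lower bound in (c) and the second case of (b).

*Upper bound.* Put $b=\min(\beta,\beta_r-K)$ and $m=\lceil\log_2r\rceil+1$. Then $v$ is diagonal at scale $m$. By equations 6 and 20, the cooling window from $b-1$ to $b$ satisfies equation 12 when $K$ is large.

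If $n_0=1$ and $b_0<b-1$, the origin was excited throughout this window. Lemma 2 then gives $b_v\ge b-1$, outside an event of probability $\exp(-2^{dm})$. This case contributes at most $Ce^{-\beta_g-b}$.

The other case, $n_0=1$ and $b_0\ge b-1$, has probability at most $c(b-1)$. By equation 14 with a large constant $K_2$, we have $b_v\ge\beta_g-K_2$ outside an event of probability $e^{-\beta_g-b}$. This case also contributes at most $Ce^{-\beta_g-b}$. Dividing by $\rho^2$ proves (c). ∎

Cooling thus produces a correlation hole, but the hole is much smaller than the mean spacing. The exponent $\Delta$ stays bounded as long as $\ln(\ell_g/r)=O(\sqrt{\beta_g})$. In higher dimensions, a fraction $1-2^{1-d}$ of all directions has no deep hole at any distance. In three dimensions this fraction is three quarters, so the hole cannot drive the radial distribution function to zero.

In one dimension we can remove the undetermined constants on the scale $\ell_g$.

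**Theorem 4.** *Let $d=1$. There are a constant $K$ and a deterministic $\hat\beta=\beta_g+O(1)$ such that the following hold as $\nu\to0$, uniformly for $\beta_g+K\le\beta\le\infty$.*

*(a) The difference $b_0-\hat\beta$ tends to zero in probability, and $\rho/c(\hat\beta)\to1$.*

*(b) On $L$ consecutive sites, the total variation distance between the glass and independent spins of density $\rho$ is $o(L\rho)$.*

*(c) With lengths multiplied by $\rho$, the excitations converge to a unit Poisson process. The distance between consecutive excitations converges to a unit exponential variable.*

We use the following equilibrium results of Chleboun, Faggionato and Martinelli (reference [10], Theorems 1, 2 and 4 and the monotonicity lemma). Consider $L$ sites with a permanent excitation on their left. Let $T_{\rm rel}(L)$ be the inverse spectral gap. Let $T_{\rm hit}(L)$ be the mean time to remove an excitation at site $L$ when the other sites start empty. Then $T_{\rm rel}$ is nondecreasing in $L$, and for fixed $p>0$ and $c\to0$,

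$$(1-c)^LT_{\rm hit}\le T_{\rm rel}\le4T_{\rm hit},\quad T_{\rm rel}(p/c)\asymp T_{\rm rel}(1/c),\quad\ln T_{\rm rel}(1/c)=\Psi(\beta)+O(\beta).\tag{21}$$

*Proof of Theorem 4.* Throughout, inverse temperatures $b$ lie within a fixed distance of $\beta_g$, and lengths satisfy $L\asymp\ell_g$. Constants may depend on these ranges. The equilibrium weight of a configuration with $N$ excitations is then $\asymp e^{-bN}$.

*Step 1: a time scale.* Let $Q$ be the form of Section II B with $x=0$ excited and $y=L$. Define

$$\Gamma_L(b)=\min\{Q(f):f(\varnothing)=1\},$$

where $\varnothing$ is the empty configuration. The minimizer $f_L$ takes values in $[0,1]$ and satisfies $Q(f_L,\phi)=\Gamma_L\phi(\varnothing)$ for all $\phi$.

Taking $\phi$ to be the mean time until $y$ is updated shows that this time, starting from $\varnothing$, equals $\pi(f_L)/\Gamma_L\asymp1/\Gamma_L$. The same argument applies to $T_{\rm hit}$, with the last term of $Q$ multiplied by $1-c$. Equation 21 therefore gives

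$$\Gamma_L(b)\asymp1/T_{\rm rel}(1/c(b)).\tag{22}$$

Applying the spectral gap inequality to $n_yf$ also shows that, for every length up to $L$,

$$Q(f)\ge\frac{\pi(f^2)}{2T_{\rm rel}(L)}\ge\frac{\Gamma_L}{C}\,\pi(f^2).\tag{23}$$

By equations 21 and 22 and continuity, there is $\hat\beta=\beta_g+O(1)$ with $\Gamma_{\lceil\ell_g\rceil}(\hat\beta)=\nu$.

*Step 2: this time scale grows rapidly on cooling.* View $Q(f)=\sum_e\omega_e(\nabla_ef)^2$ as the energy of an electrical network. Its edges are allowed flips and edges to a ground state at which $f=0$. The conductance satisfies $\omega_e\asymp e^{-bN}$, where $N$ is the larger number of excitations at the ends of $e$.

The current $\omega_e|\nabla_ef_L|$ is at most $\Gamma_L$. Indeed, the total current across each level cut of $f_L$ is $\Gamma_L$, and it all flows in one direction.

Put $k=\lfloor\beta_g/4\rfloor$. At most $L^{k+1}$ edges have $N\le k$, so their total energy is at most

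$$C\,\Gamma_L^2L^{k+1}e^{bk}\le\Gamma_Le^{-\beta_g^2/5}.$$

Here we used equations 21 and 22 and $1/(2\ln2)-1/2>1/5$. Increasing $b$ by a bounded $\delta\ge0$ multiplies every conductance by at most $C$, and those with $N>k$ by at most $Ce^{-\delta\beta_g/4}$. Using $f_L$ as a trial function gives

$$\Gamma_L(b+\delta)\le Ce^{-\delta\beta_g/4}\,\Gamma_L(b).\tag{24}$$

From now on, $\delta=\beta_g^{-1/2}$.

*Step 3: almost every site is updated after $\hat\beta-2\delta$.* Consider the window $[s,t]$ from $\hat\beta-2\delta$ to $\hat\beta-\delta$. Its duration is at least $\delta/(C\beta_g^2\nu)$. Fix $\varepsilon>0$ and take an interval of $L=\lceil\ell_g/\varepsilon\rceil$ sites. By equations 22–24, throughout the window we have $Q(f)\ge\lambda\pi(f^2)$ for all these lengths, with $\lambda(t-s)\to\infty$.

Define quiet sites and seeds as in Lemma 3, with $b=\hat\beta-2\delta$. The expected number of quiet sites up to the first seed is $O(\ell_g)$, with a constant independent of $\varepsilon$. By equation 14, for a large constant $K_1$, with probability $1-o(1)$ every site $z$ of the interval has $b_z(s)\ge\beta_g-K_1$.

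Condition on the histories of all sites up to the first seed $x$, and fix a later site $y$. Restrict the law between $x$ and $y$ to the event that $b_z(s)\ge\beta_g-K_1$ there. Equation 9 gives $h\le Ce^{CN}$ throughout the window. Since $cL=O(1)$, it follows that $\pi((1+N)h^2)\le C$. Equation 10 now gives

$$\pi(h^2)\le Ce^{-2\lambda(t-s)}+C\delta=o(1)$$

at time $t$. Each site after the first seed is therefore quiet with probability $o(1)$. Averaging over the interval,

$$\Pr(b_0<\hat\beta-2\delta)\le O(\varepsilon)+o(1).$$

*Step 4: almost no site is updated after $\hat\beta+\delta$.* By equation 15, at a cost $\varepsilon$ in probability, we need only consider the window from $\hat\beta+\delta$ to $\beta_g+K(\varepsilon)$. Take $L=\lceil\varepsilon\ell_g\rceil$. At the start of the window, the $L-1$ sites to the left of the origin are empty with probability $1-O(\varepsilon)$.

Condition on this event and on the histories of all sites further left. Section II B again gives $h\le Ce^{CN}$. Integrating the second identity in equation 10 yields $\int Q_t(h)\,dt\le C$.

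Let $f_L$ be the minimizer at $\hat\beta+\delta$. Further cooling increases no conductance by more than a constant factor, and an empty boundary site only removes edges. Hence, by equations 22 and 24,

$$Q_t(f_L)\le C\,\Gamma_L(\hat\beta+\delta)=o(\nu).$$

The window lasts at most $T_i/\nu$. The first identity in equation 10 and the Cauchy–Schwarz inequality give

$$\mu_t(1)\ge\mu_t(f_L)\ge1-\Big(\int Q(h)\Big)^{1/2}\Big(\int Q(f_L)\Big)^{1/2}=1-o(1).$$

Thus $\Pr(b_0>\hat\beta+\delta)\le O(\varepsilon)+o(1)$.

*Step 5: the ideal gas.* Letting $\varepsilon\to0$ shows that $b_0-\hat\beta\to0$ in probability. Together with equation 16, this gives $\rho/c(\hat\beta)\to1$ and $\langle|c(b_0)-\rho|\rangle=o(\rho)$, proving (a).

Now take any $L$. Couple the spins from left to right with independent spins of density $\rho$. By equation 8, the probability of any disagreement is at most $L\langle|c(b_0)-\rho|\rangle$. This proves (b) and the Poisson limit.

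Finally, let $E_L$ be the probability that $L$ consecutive sites are empty. Then $(E_L-E_{L+1})/\rho$ is the probability that the gap after an excitation exceeds $L$, so $E_L$ is convex. As $\rho L\to X$ we have $E_L\to e^{-X}$, and convexity gives convergence of these differences to $e^{-X}$ as well. ∎

The same coupling applies if each excitation is detected independently with any probability $p$, with $\rho$ replaced by $p\rho$. An indicator that samples excitations at random therefore also sees an ideal gas.

Physically, all but a vanishing fraction of sites freeze within so narrow a range of $\beta$ that the equilibrium density barely changes across it. The short domains that continue to anneal afterwards produce the hole in Theorem 3, but they are a vanishing fraction of all domains.

## IV. Conclusions

The slowly cooled East model has a super-Arrhenius to Arrhenius crossover in every dimension. Its glass transition lies within a bounded distance of the $\beta_g$ defined by equation 4. Below the transition, the activation energy equals the full equilibrium slope at $\beta_g$ to leading order. In one dimension, the glass has ideal-gas statistics on the scale of the mean spacing.

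These results change the interpretation of reference [6]. A halving of the slope is not an asymptotic property of the East model. Conversely, ideal-gas statistics for the distances between excitations are not, by themselves, evidence against hierarchical facilitation. A more discriminating test is the directional correlation hole of equation 19.

Our theorems concern the lattice model as $\nu\to0$, and their constants are not explicit. Since $\beta_g$ grows only as $\sqrt{\ln(1/\nu)}$, the limit is approached slowly. The theorems therefore do not contradict the correlations seen at the finite cooling rates of reference [9], and they make no claim about atomistic dynamics.

For $d\ge2$, we have bounded the pair correlation but have not proved a Poisson limit. Extending our proof would require a higher-dimensional counterpart of the comparison of length scales in equation 21.
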